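\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Closed simply connected solutions of six-dimensional supergravity]{Scalar-flat K\"ahler orbifolds and the closed simply connected solutions of six-dimensional supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed simply connected spin six-manifolds with torsion-free homology carry a supersymmetric solution of six-dimensional minimal supergravity. They are exactly the connected sums of $k$ copies of $S^2\times S^4$ and $k+1$ copies of $S^3\times S^3$, for $k\geq 0$. The answer is the same for stationary solutions, and it does not change if a tensor multiplet with constant dilaton is added. In particular, $S^3\times S^3$ carries a geodesically complete Lorentzian metric with a Ricci-flat metric connection whose torsion is a closed self-dual three-form. The obstruction comes from the dynamics of the null Killing vector field defined by supersymmetry. The solutions live on torus fibrations over simply connected scalar-flat K\"ahler orbifolds, which we construct with every second Betti number $b_2\geq 2$.
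\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic global question about a supergravity theory is which manifolds support its solutions. In \cite{MS}, Murcia and Shahbazi single out the simply connected case as an outstanding open problem, and study it for six-dimensional minimal supergravity coupled to a tensor multiplet with constant dilaton. The fields on an oriented six-manifold $M$ are a Lorentzian metric $g$ and a three-form $H$, and the equations are
\begin{equation}\label{eq:sugra}
\Ric(\nabla^H)=0\,,\qquad \dd H=0\,,\qquad \dd\ast H=0\,,\qquad |H|^2_g=0\,,
\end{equation}
where $\nabla^H=\nabla+\frac12 g^{-1}H$ is the metric connection with torsion $H$. Solutions with $\ast H=H$ are the solutions of \emph{minimal} supergravity. A solution on a spin manifold is \emph{supersymmetric} if there is a non-zero chiral spinor $\epsilon$ with $\nabla^H\epsilon=0$ and $H\cdot\epsilon=0$. It is \emph{stationary} if $g$ has a globally defined time-like Killing vector field.

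The local form of supersymmetric solutions was found by Gutowski, Martelli and Reall \cite{GMR}, and the maximally supersymmetric ones are known \cite{CFS,GMR}. The solutions of \cite{MS} live on products of three-manifolds, and the recent ones of Gil-Garc\'ia and Shahbazi \cite{GS} are non-twisting Kundt space-times. We are not aware of an earlier solution on a closed simply connected manifold. Here we answer the question for closed manifolds with torsion-free homology, within both the supersymmetric and the stationary class. For $k\geq0$, set
\[
M_k=\#^{k}(S^2\times S^4)\;\#\;\#^{k+1}(S^3\times S^3)\,,
\]
so that $M_0=S^3\times S^3$. All manifolds are connected and all fields are smooth.

\begin{thm}\label{thm:main}
Let $M$ be a closed simply connected spin six-manifold with torsion-free homology. The following are equivalent:
\begin{enumerate}
\item $M$ carries a supersymmetric solution of \eqref{eq:sugra}.
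\item $M$ carries a stationary solution of \eqref{eq:sugra}.
\item $M$ is diffeomorphic to $M_k$ for some $k\geq 0$.
\end{enumerate}
Moreover, every $M_k$ carries a solution of minimal supergravity which is supersymmetric, stationary and geodesically complete, and for which $H$ vanishes nowhere and $\nabla^H$ has holonomy in $\SU(2)$.
\end{thm}

For instance, $\C\PP^3\#(S^3\times S^3)\#(S^3\times S^3)$ is spin and admits Lorentzian metrics, but carries no supersymmetric solution. If the homology of $M$ has torsion, we still obtain that (1) or (2) forces $M$ to have the real cohomology ring of some $M_k$ and vanishing real Pontryagin class.

The obstruction rests on the null Killing vector field $K$ defined by $\epsilon$. Its flow need not preserve any Riemannian metric: horocycle flows on compact quotients of $\mathrm{AdS}_3\times S^3$ are examples. For real-analytic metrics on closed simply connected manifolds this behaviour is excluded by D'Ambra's theorem \cite{DAmbra}. Supersymmetric solutions need not be analytic, so in Theorem \ref{thm:flow} we exclude it using the field equations. The way we extract information from an unbounded flow follows an idea of Zeghib \cite{Zeghib}. The manifolds $M_k$ then appear as they do in the classification of free circle actions \cite{GL}.

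Existence is reduced to a problem in K\"ahler geometry, which we solve as follows.

\begin{thm}\label{thm:sfk}
For every $k\geq0$ there is a compact complex orbifold surface $B_k$, with trivial orbifold fundamental group, $b_2(B_k)=k+2$ and $c_1(B_k)^2<0$, which carries a scalar-flat K\"ahler metric in a rational cohomology class.
\end{thm}

Orbifolds cannot be avoided here. A smooth simply connected scalar-flat K\"ahler surface with $c_1\neq0$ is rational with $c_1^2<0$, so it has $b_2\geq 11$; this bound is attained \cite{RS}. Smooth surfaces therefore only reach $M_k$ for $k\geq9$.

Several ingredients have precedents. Bobev, Niehoff and Warner \cite{BNW} discovered that scalar-flat K\"ahler metrics yield supersymmetric solutions in six dimensions. They worked with non-compact metrics with a circle symmetry, and Proposition \ref{prop:ansatz} is a coordinate-free version of a special case of their ansatz which needs no symmetry. Torus bundles over K\"ahler surfaces are a familiar source of Riemannian geometries with torsion \cite{GP,GGP}. Adding branch curves in order to make Tian's $\alpha$-invariant \cite{Tian} large is the method of Boyer, Galicki and Koll\'ar \cite{BGK}. We apply it to an indefinite first Chern class, in the spirit of the properness criteria of \cite{Dervan,LSY}, and conclude with He's Sasakian version \cite{He} of the theorem of Chen and Cheng \cite{CC}. The blow-up construction is that of Arezzo and Pacard \cite{AP}.

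Theorem \ref{thm:main} classifies manifolds, not solutions up to isometry. It says nothing about solutions that are neither supersymmetric nor stationary. Like all closed Lorentzian manifolds, our examples contain closed time-like curves.

Section \ref{sec:obstruction} contains the obstruction. Section \ref{sec:sfk} constructs the metrics of Theorem \ref{thm:sfk}, and Section \ref{sec:ansatz} turns scalar-flat K\"ahler metrics into solutions. In Section \ref{sec:topology} we identify the resulting six-manifolds and finish both proofs. The gluing argument is in Appendix \ref{app:blowup}.

\section{Supersymmetric solutions on closed six-manifolds}\label{sec:obstruction}

In this section we prove that (1) and (2) imply (3) in Theorem \ref{thm:main}. We write $(H\circ H)_{AB}=H_{ACD}H_B{}^{CD}$. When $\dd\ast H=0$, the first equation in \eqref{eq:sugra} reads
\begin{equation}\label{eq:einstein}
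\Ric^g=\tfrac14\,H\circ H\,.
\end{equation}
Clifford multiplication by the three-forms of one duality type annihilates all spinors of a given chirality. We orient $M$ so that, for the chirality of $\epsilon$, these are the self-dual forms.

\subsection{The null Killing flow}

Let $(g,H,\epsilon)$ be a supersymmetric solution on a closed manifold $M$. The Dirac current $K$ of $\epsilon$ is a nowhere vanishing null vector field with $\nabla^HK=0$ and $K\cdot\epsilon=0$, see \cite{GMR}. For $\kappa=K^\flat$, the equation $\nabla^HK=0$ says that $K$ is Killing and that $\dd\kappa=\iota_KH$. Hence the flow $\varphi_t$ of $K$ preserves both $g$ and $H$. In this subsection, \emph{invariant} means invariant under $\varphi_t$.

Fix a null vector field $U$ with $g(K,U)=1$. Put $\upsilon=U^\flat$, $S=\{K,U\}^\perp$ and $h=g|_S$, and let $\hat g=\kappa^2+\upsilon^2+h$, which is a Riemannian metric. Decompose
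\begin{equation}\label{eq:H}
H=\kappa\wedge\upsilon\wedge a+\upsilon\wedge\beta+\kappa\wedge\gamma+\eta\,,\qquad\text{so that}\qquad \dd\kappa=a\wedge\kappa+\beta\,,
\end{equation}
where $a,\beta,\gamma,\eta$ are forms on $S$ of degrees $1,2,2,3$.

\begin{lemma}\label{lemma:algebra}
We have $\ast_h\beta=\pm\beta$ and $\eta=\pm\ast_ha$, with constant signs.
\end{lemma}

\begin{proof}
Both identities hold for self-dual three-forms. It therefore suffices to show that the anti-self-dual part $H^-$ has the form $\kappa\wedge\gamma^-$. Clifford multiplication identifies the complex anti-self-dual forms with the symmetric bilinear forms on the space $\C^4$ of chiral spinors. A real form annihilating $\epsilon$ also annihilates its quaternionic conjugate, so such forms span a real space of dimension at most three. The anti-self-dual forms $\kappa\wedge\gamma^-$ annihilate $\epsilon$, and they span a space of dimension three. Since $H^-\cdot\epsilon=0$, the claim follows.
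\end{proof}

\begin{thm}\label{thm:flow}
If $\pi_1(M)$ is finite, then the flow of $K$ preserves a Riemannian metric.
\end{thm}

The isometry group of $g$ embeds as a closed submanifold of the orthonormal frame bundle through any orbit map \cite[Ch.~I, Thm.~3.2]{Kobayashi}. So, if the differentials $\dd_x\varphi_t$ are $\hat g$-bounded at one point $x$, the flow has compact closure and preserves a Riemannian metric. For the rest of this subsection we assume that
\begin{equation}\label{eq:unbounded}
\{\dd_x\varphi_t\}_{t\in\R}\ \text{ is unbounded at every } x\in M\,,
\end{equation}
and we prove that $\pi_1(M)$ is infinite.

\begin{lemma}\label{lemma:twist}
The form $\beta$ vanishes identically.
\end{lemma}

\begin{proof}
Where $\beta\neq0$ it is non-degenerate, by Lemma \ref{lemma:algebra}. There $\ker\dd\kappa$ is a plane containing $K$ and not contained in $K^\perp$. It contains a unique null vector $U'$ with $\kappa(U')=1$. Then $U'-K$ is an invariant time-like vector field on $\{\beta\neq0\}$, and it defines an invariant Riemannian metric on this set. The function $|\dd\kappa|^2_g=|\beta|_h^2$ is invariant, so every orbit in $\{\beta\neq 0\}$ stays in a compact subset of it. The differentials are bounded along such an orbit, contradicting \eqref{eq:unbounded}.
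\end{proof}

Thus $\dd\kappa=a\wedge\kappa$, and $K^\perp$ is tangent to a foliation of codimension one. The restriction of $a$ to $K^\perp$ is invariant and is closed on each leaf. Consequently $u=|a|_h^2$ is a smooth invariant function.

\begin{lemma}\label{lemma:shear}
Every smooth invariant function $f$ satisfies $\dd f(a^\sharp)=0$.
\end{lemma}

\begin{proof}
Fix $x\in M$, and pull back $U$ and $S$ from $\varphi_t(x)$ to $x$. For some $w_t\in S_x$ we obtain the vector $U_t$ and the space $\{Y_t: Y\in S_x\}$, where
\[
U_t=U+w_t-\tfrac12|w_t|^2K\,,\qquad Y_t=Y-h(w_t,Y)K\,.
\]
By \eqref{eq:unbounded} there is a sequence of times along which $|w_t|\to\infty$ and $w_t/|w_t|$ converges to a unit vector $\sigma$. Since $f$ and $H$ are invariant and $M$ is compact, the following quantities are bounded for fixed $Y,Z\in S_x$:
\[
\dd f(U_t)=\dd f(U)+\dd f(w_t)\,,\qquad H(U_t,Y_t,Z_t)=\big(\gamma+\iota_{w_t}\eta-w_t^\flat\wedge a\big)(Y,Z)\,.
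\]
Hence $\dd f(\sigma)=0$ and $\iota_\sigma\eta=\sigma^\flat\wedge a$. By Lemma \ref{lemma:algebra}, the second identity says that $\sigma^\flat\wedge a=\pm\ast_h(\sigma^\flat\wedge a)$. A decomposable two-form with this property is zero. So $a^\sharp$ is a multiple of $\sigma$ at $x$.
\end{proof}

On each leaf, $h$ is a Riemannian metric transverse to the orbits of $K$. We denote its Levi-Civita connection, Ricci tensor and Laplacian by $D$, $\Ric^h$ and $\Delta^h=\mathrm{tr}\,D^2$.

\begin{lemma}\label{lemma:cylinder}
The function $u$ is constant. If $u>0$, the transverse metric of every leaf is locally isometric to $E=\R\times S^3$, where $S^3$ has curvature $u/4$ and $a^\sharp$ is tangent to $\R$.
\end{lemma}

\begin{proof}
From $\nabla\kappa=\frac12 a\wedge\kappa$ we get $\nabla_UK=-\frac12a^\sharp$, and $\nabla_XK=\frac12a(X)K$ for $X\in K^\perp$. In particular the leaves are totally geodesic, and $\nabla$ induces $D$ on them. As $K$ is Killing, for $X,Y\in S$ we have
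\[
R(K,X)Y=-\nabla^2_{X,Y}K=-\big(\tfrac12(D_Xa)(Y)+\tfrac14a(X)a(Y)\big)K\,.
\]
The $K$ and $U$ directions contribute equally to the trace defining $\Ric^g(X,Y)$. Using also \eqref{eq:H} and $\eta=\pm\ast_h a$, we find on $S$ that
\[
\Ric^g=\Ric^h-Da-\tfrac12\,a\otimes a\,,\qquad \tfrac14H\circ H=\tfrac12u\,h-a\otimes a\,.
\]
So \eqref{eq:einstein} gives
\begin{equation}\label{eq:soliton}
\Ric^h=Da+\tfrac12(u\,h-a\otimes a)\,.
\end{equation}
The restriction of $H$ to a leaf is $\pm\ast_ha$, so $a$ is transversely co-closed as well as closed. Bochner's formula and \eqref{eq:soliton} yield $\Delta^hu=2|Da|^2+\dd u(a^\sharp)$. The wave operator of $g$ satisfies
\[
\Box_g u=\Delta^hu-2\,\dd u(\nabla_UK)=\Delta^hu+\dd u(a^\sharp)\,.
\]
By Lemma \ref{lemma:shear} we have $\dd u(a^\sharp)=0$, so $\Box_gu=2|Da|^2$. Integration over $M$ gives $Da=0$.

It follows that $\dd u=\lambda\kappa$ for a smooth invariant function $\lambda$. Differentiating gives $\dd\lambda=-\lambda a$ on $K^\perp$. Lemma \ref{lemma:shear} applied to $\lambda$ now gives $\lambda u=0$. Hence $\dd(u^2)=0$ and $u$ is constant. If $u>0$, the parallel form $a$ splits off a line locally. By \eqref{eq:soliton}, the three-dimensional factor is Einstein with constant $u/2$.
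\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Suppose that \eqref{eq:unbounded} holds and that $\pi_1(M)$ is finite. If $u=0$, then $\kappa$ is a closed one-form without zeros, which is impossible. So $u>0$.

By Novikov's theorem \cite[Ch.~VII]{CLN}, a smooth codimension-one foliation of a closed manifold with finite fundamental group has a vanishing cycle. This is a smooth family of loops $c_\tau\colon[0,1]\to L_\tau$ in leaves $L_\tau$, for $\tau\in[0,1]$, such that $c_\tau$ is null-homotopic in $L_\tau$ exactly when $\tau>0$.

By Lemma \ref{lemma:cylinder}, the universal cover of $L_\tau$ has a developing map $\delta_\tau\colon\tilde L_\tau\to E$. It is a Riemannian submersion for the complete metric induced by $\hat g$, and hence a fibre bundle \cite{Hermann}. Since $\pi_1(E)=\pi_2(E)=0$, its fibres are connected and simply connected. Thus each fibre is a single non-periodic orbit of $K$.

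Lift $c_\tau$ to a path $\tilde c_\tau$ in $\tilde L_\tau$. Choose an orthonormal frame of $S$ at $c_\tau(0)$, smooth in $\tau$, whose first vector is $a^\sharp/\sqrt u$. Normalize $\delta_\tau$ so that it maps this frame to a fixed frame at a point $o\in E$. Projecting a curve by $\delta_\tau$, and lifting a curve of $E$ to a curve tangent to $S$, both amount to solving an ordinary differential equation on the compact orthonormal frame bundle of $S\to M$. So both operations depend smoothly on parameters, including $\tau$.

The curves $\delta_\tau\circ\tilde c_\tau$ are closed for $\tau>0$, and therefore also for $\tau=0$. For small $\tau$, choose a smooth family of contractions of these loops to $o$ which fix the base point. Lifting the contractions deforms $\tilde c_\tau$, with fixed end points, into a path in the fibre $\delta_\tau^{-1}(o)$. The integral $T(\tau)$ of $\upsilon$ along this path is continuous in $\tau$, and $\tilde c_\tau(1)=\varphi_{T(\tau)}(\tilde c_\tau(0))$. As the fibre is non-periodic, $c_\tau$ is null-homotopic if and only if $T(\tau)=0$. By continuity $T(0)=0$, a contradiction.
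\end{proof}

\subsection{Topological constraints}

The following standard argument applies to the flow of $K$.

\begin{prop}\label{prop:topology}
Let $M$ be a closed simply connected six-manifold with a nowhere vanishing vector field $K$ that is Killing for some Riemannian metric. Then $M$ has the real cohomology ring of $M_k$, where $k=b_2(M)$, and $p_1(M)=0$ in $H^4(M;\R)$. If $M$ is spin and has torsion-free homology, it is diffeomorphic to $M_k$.
\end{prop}

\begin{proof}
Choose a $K$-invariant one-form $\theta$ with $\theta(K)=1$. By averaging over the closure of the flow, any class in $H^2(M;\R)$ is represented by an invariant form $\alpha$. Then $\iota_K\alpha$ is closed, so it equals $\dd f$, and $K(f)=0$. The cohomologous form $\alpha+\dd(f\theta)$ is annihilated by $\iota_K$.

Similarly, let $\hat\nabla$ be the Levi-Civita connection of the Riemannian metric. The connection $\hat\nabla+\theta\otimes(\cL_K-\hat\nabla_K)$ is invariant, and it differentiates along $K$ by $\cL_K$. So its curvature is annihilated by $\iota_K$, and so is its Pontryagin form.

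A six-form annihilated by $\iota_K$ is zero. Hence $xyz=0$ and $p_1x=0$ for all $x,y,z\in H^2(M;\R)$. Moreover $\chi(M)=0$, which gives $b_3=2k+2$. Poincar\'e duality proves the first assertion.

By Wall's theorem \cite[Thm.~5]{Wall}, a closed simply connected spin six-manifold with torsion-free homology is determined up to diffeomorphism by $b_3$ and by the group $H^2(M;\Z)$ with its cubic form and the linear form $p_1$. These invariants agree for $M$ and $M_k$.
\end{proof}

Theorem \ref{thm:flow} and Proposition \ref{prop:topology} prove that (1) implies (3). A time-like Killing vector field $K$ of $g$ is also Killing for the Riemannian metric $g-2K^\flat\otimes K^\flat/g(K,K)$. So (2) implies (3) as well.

\section{Scalar-flat K\"ahler orbifolds}\label{sec:sfk}

In this section we construct the metrics of Theorem \ref{thm:sfk}. Let $Q=\PP^1\times\PP^1$, with affine coordinates $(x,y)$. Let $A$ and $A'$ be the classes of the curves $\{x=\mathrm{const}\}$ and $\{y=\mathrm{const}\}$. Consider the smooth rational curves
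\[
C_2=\{y=x^5\}\,,\qquad C_3=\{y=1\}\,,\qquad C_5=\{y=-1\}\,,
\]
of classes $5A+A'$, $A'$ and $A'$. The last two are disjoint. The curve $C_2$ meets them transversely, over the ten roots of $x^{10}=1$.

\begin{definition}
The orbifold $B_0$ is $Q$ with branching of order $m$ along $C_m$, for $m=2,3,5$. The orbifold $B_k$ is the blow-up of $B_0$ at $k$ distinct points outside these curves, and $Q_k$ is its underlying smooth surface.
\end{definition}

The local groups are cyclic, of orders $2,3,5,6$ and $10$. The orbifold first Chern class is
\[
c_1(B_0)=2A+2A'-\sum_m\Big(1-\frac1m\Big)C_m=\frac{A'}{30}-\frac A2\,,\qquad c_1(B_0)^2=-\frac1{30}\,.
\]
We polarize $B_0$ by the orbifold line bundle
\[
L=\frac{C_2}2+\frac{C_3}3+\frac{C_5}5-2A-A'\,,\qquad\text{of class}\quad \frac A2+\frac{A'}{30}\,.
\]
The two numerical facts we need are
\begin{equation}\label{eq:numerics}
c_1(B_0)\cdot L=0\,,\qquad c_1(B_0)+L=\tfrac1{15}A'\,.
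\end{equation}

\begin{remark}\label{rem:fields}
The orbifold $B_0$ has no non-zero holomorphic vector fields. Such a field has the form $p(x)\partial_x+q(y)\partial_y$ and is tangent to the three curves. So $q(\pm1)=0$ and $q(x^5)=5x^4p(x)$. Then $p$ has ten zeros, whence $p=q=0$.
\end{remark}

Write $\dd\dd^c=\frac{i}{2\pi}\partial\bar\partial$. Let $\omega_x$ and $\omega_y$ be the Fubini--Study forms of area one on the two factors, and put $\omega_0=\frac12\omega_x+\frac1{30}\omega_y$. Let $s_m$ be a section defining $C_m$, measured with a smooth Hermitian metric. If $\psi_0$ is a small positive multiple of $\sum_m|s_m|^{2/m}$, then $\omega=\omega_0+\dd\dd^c\psi_0$ is an orbifold K\"ahler form in the class $L$. Denoting by $d$ the chordal distance on $\PP^1$, we have
\begin{equation}\label{eq:volume}
\omega^2\leq C\,W\,\omega_x\wedge\omega_y\,,\qquad W(x,y)=d(y,x^5)^{-1}\,d(y,1)^{-4/3}\,d(y,-1)^{-8/5}\,.
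\end{equation}
Let $\mathcal H$ be the set of smooth functions $\phi$ on the orbifold $B_0$ with $\omega_\phi=\omega+\dd\dd^c\phi>0$ and $\sup\phi=0$. Below, the constants $C$ do not depend on $\phi$.

\begin{lemma}\label{lemma:alpha}
For all $\phi\in\mathcal H$ we have $\int e^{-6\phi/5}\,\omega^2\leq C$.
\end{lemma}

\begin{proof}
Let $v$ be a continuous function on $\PP^1$ with $c\,\omega_{FS}+\dd\dd^cv\geq0$, where $c>0$. Write this measure as $c\,\nu$, so that $\nu$ is a probability measure, and let $\bar v$ be the mean of $v$. Then $v(z)-\bar v$ differs from $c\int\log d(z,z')^2\,\dd\nu(z')$ by a constant depending only on $c$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
e^{-\frac65v(z)}\leq C\,e^{-\frac65\bar v}\int d(z,z')^{-\frac{12}5c}\,\dd\nu(z')\,.
\end{equation}

The function $v=\psi_0+\phi$ is continuous and $\omega_0$-plurisubharmonic on $Q$. Its supremum is bounded independently of $\phi$, and hence so is its mean over $Q$. We apply \eqref{eq:jensen} first to $v(x,\cdot)$, with $c=\frac1{30}$, and then to the function $x\mapsto\int v(x,\cdot)\,\omega_y$, with $c=\frac12$. Together with \eqref{eq:volume}, this gives
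\[
\int e^{-6\phi/5}\omega^2\leq C\sup_{x'}\int d(x,x')^{-6/5}\,\Phi(x)\,\omega_x\,,\qquad \Phi(x)=\sup_{y'}\int d(y,y')^{-2/25}\,W(x,y)\,\omega_y\,.
\]
The function $d(\cdot,y')^{-2/25}$ is bounded in $L^{20}$. So $\Phi(x)\leq C\|W(x,\cdot)\|_{L^{20/19}}$, by H\"older's inequality.

Each of the three factors of $W(x,\cdot)$ lies in $L^{20/19}$. Two singularities merge only when the distance $r(x)$ from $x$ to the roots of $x^{10}=1$ tends to zero, and their distance is then comparable to $r(x)$. By scaling, the norm is $O(r^{19/10-13/5})=O(r^{-7/10})$ near a root of $x^5=-1$. Near a root of $x^5=1$ it is $O(r^{19/10-7/3})$, which is smaller. Hence $\Phi\leq Cr^{-7/10}$. Since $\frac65+\frac7{10}<2$, the remaining integral is bounded uniformly in $x'$.
\end{proof}

Let $\rho_0$ be the Ricci form of $\omega$, normalized to represent $c_1(B_0)$. Because $c_1(B_0)\cdot L=0$, the K-energy and Aubin's functional are, up to a common positive factor,
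\[
\mathcal M(\phi)=\int\log\frac{\omega_\phi^2}{\omega^2}\,\omega_\phi^2-\int\phi\,\rho_0\wedge(\omega+\omega_\phi)\,,\qquad
I(\phi)=\int\phi\,(\omega^2-\omega_\phi^2)=\int\dd\phi\wedge\dd^c\phi\wedge(\omega+\omega_\phi)\,.
\]

\begin{lemma}\label{lemma:proper}
For all $\phi\in\mathcal H$ we have $\mathcal M(\phi)\geq\frac15I(\phi)-C$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma:alpha} gives $\int|\phi|\,\omega^2\leq C$. By Jensen's inequality for the measure $\omega_\phi^2$, it also gives
\[
\int\log\frac{\omega_\phi^2}{\omega^2}\,\omega_\phi^2\geq\frac65\int(-\phi)\,\omega_\phi^2-C\geq\frac65I(\phi)-C\,.
\]
By \eqref{eq:numerics} we can write $\rho_0=\rho'+\dd\dd^cf$, where $\rho'=\frac1{15}\omega_y-\omega\geq-\omega$ and $f$ is smooth on $B_0$. The contribution of $f$ to $\mathcal M$ is $-\int f(\omega_\phi^2-\omega^2)$, which is bounded. The contribution of $\rho'$ is
\[
-2\int\phi\,\rho'\wedge\omega+\int\dd\phi\wedge\dd^c\phi\wedge\rho'\geq-C-I(\phi)\,.\qedhere
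\]
\end{proof}

We now use He's theorem \cite[Thm.~1]{He}, whose pluripotential part is proved in \cite{HeLi}. It implies the following: \emph{if the K-energy of a compact Sasakian manifold satisfies $\mathcal M\geq\delta I-C$ for some $\delta>0$ on all transverse K\"ahler potentials, then one of these potentials defines a metric of constant scalar curvature.} Indeed, this inequality implies the reduced properness assumed in \cite{He}, because the $d_1$-distance from the origin is at most $C(I+1)$ on normalized potentials.

\begin{prop}\label{prop:sfk}
Every $B_k$ carries a scalar-flat K\"ahler metric in a rational class.
\end{prop}

\begin{proof}
The coefficient of $C_m$ in $L$ is $1/m$, and the three multiplicities are pairwise coprime. So every local group acts faithfully on the corresponding fibre of $L$. The unit circle bundle of $L^{-1}$ is therefore a smooth Sasakian five-manifold. Its basic functions are the smooth functions on $B_0$, and its transverse K\"ahler form is a multiple of $\omega$.

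By Lemma \ref{lemma:proper} and He's theorem, some $\omega_\phi$ has constant scalar curvature. The constant is zero by \eqref{eq:numerics}. This proves the case $k=0$. The other cases follow by applying Proposition \ref{prop:blowup} $k$ times, starting from Remark \ref{rem:fields}.
\end{proof}

\section{Six-dimensional supergravity and scalar-flat K\"ahler surfaces}\label{sec:ansatz}

Let $(B,h,J)$ be a scalar-flat K\"ahler orbifold surface, with K\"ahler form $\omega=h(J\cdot,\cdot)$ and Ricci form $\rho=\Ric^h(J\cdot,\cdot)$. Both forms are closed, $\omega$ is self-dual and $\rho$ is anti-self-dual. We omit pull-backs from the notation.

\begin{prop}\label{prop:ansatz}
Let $M\to B$ be an orbifold submersion from a smooth six-manifold. Let $\theta^+$ and $\theta^-$ be one-forms on $M$ which are pointwise independent on the fibres and satisfy
\[
\dd\theta^+=\omega\,,\qquad \dd\theta^-=\tfrac12\rho\,.
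\]
Then, for a suitable orientation of $M$,
\[
g=\theta^+\otimes\theta^-+\theta^-\otimes\theta^++h\,,\qquad H=\theta^+\wedge\dd\theta^-+\theta^-\wedge\dd\theta^+
\]
is a stationary solution of minimal supergravity, and $H$ vanishes nowhere. If $M$ is closed, $g$ is geodesically complete. If $M$ is simply connected, it is spin, the holonomy of $\nabla^H$ lies in $\SU(2)$, and the solution is supersymmetric.
\end{prop}

\begin{proof}
Put $F^\pm=\dd\theta^\pm$, and let $\xi_\pm$ be the vertical vector fields dual to $\theta^\pm$. They commute, and they preserve $\theta^\pm$ and $h$. So they are Killing, and $\xi_+-\xi_-$ is time-like. Note that $\xi_\pm^\flat=\theta^\mp$ and $\iota_{\xi_\pm}H=F^\mp$. In particular $H$ vanishes nowhere.

\emph{The field equations.} We have $\dd H=\omega\wedge\rho=0$. For a two-form $F$ on $B$, one of the two orientations of $M$ gives $\ast(\theta^\pm\wedge F)=\mp\theta^\pm\wedge\ast_hF$. With this orientation $\ast H=H$, so that $\dd\ast H=0$ and $|H|^2_g=0$.

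To check \eqref{eq:einstein}, we use the Kaluza--Klein formulas for a constant fibre metric. For vertical $\xi,\xi'\in\{\xi_+,\xi_-\}$, both sides of \eqref{eq:einstein} equal $\frac14(\dd\xi^\flat)_{ab}(\dd\xi'^\flat)^{ab}$. The mixed components of $\Ric^g$ vanish because $F^\pm$ are co-closed. Those of $H\circ H$ vanish because every term of $H$ has exactly one vertical factor. On horizontal vectors,
\[
\Ric^g=\Ric^h-P\,,\qquad \tfrac14H\circ H=P\,,\qquad\text{where}\quad P_{ab}=\tfrac12\big(F^+_{ac}F^-_b{}^{c}+F^-_{ac}F^+_b{}^{c}\big)\,.
\]
Since $\omega_{ac}\rho_b{}^c=\Ric^h_{ab}$, we have $P=\frac12\Ric^h$. Thus \eqref{eq:einstein} holds.

\emph{Completeness.} Along a geodesic $c$, the quantities $\theta^\pm(\dot c)$ and $g(\dot c,\dot c)$ are constant. So $c$ has constant speed for the Riemannian metric $(\theta^+)^2+(\theta^-)^2+h$. If $M$ is closed, $c$ is therefore complete.

\emph{Supersymmetry.} The identity $\dd\xi_\pm^\flat=\iota_{\xi_\pm}H$ says that $\nabla^H\xi_\pm=0$. So $\nabla^H$ preserves the horizontal bundle, which is the pull-back of $TB$. Let $X,Y,Z$ be horizontal lifts of local vector fields on $B$. Then $g(\nabla^H_XY,Z)=h(\nabla^h_XY,Z)$, and
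\[
g(\nabla^H_{\xi_\pm}Y,Z)=g(\nabla_Y\xi_\pm,Z)+\tfrac12H(\xi_\pm,Y,Z)=F^\mp(Y,Z)\,.
\]
Regarding $\Ric^h$ as an endomorphism, we conclude that on the horizontal bundle
\[
\nabla^H=\nabla^h+\theta^-\otimes J+\tfrac12\,\theta^+\otimes(\Ric^h\circ J)\,.
\]
This connection is unitary. The complex traces of $J$ and $\Ric^h\circ J$ are $2i$ and $\frac i2\scal^h=0$. Hence the induced connection on the determinant line has curvature $-i\rho+2i\,\dd\theta^-=0$.

If $M$ is simply connected, the holonomy therefore lies in $\SU(2)$. This subgroup lifts to $\mathrm{Spin}(1,5)$, where it fixes non-zero spinors of both chiralities. So $M$ is spin and has parallel spinors of both chiralities. Those of one chirality are annihilated by every self-dual three-form, and in particular by $H$.
\end{proof}

\begin{remark}
If $B$ is the product of a round sphere and a hyperbolic plane of opposite curvatures, the solution is locally $\mathrm{AdS}_3\times S^3$. It is then the product of two Einstein Sasakian three-manifolds, as in \cite{MS}. The orbifolds $B_k$ replace this product by a compact simply connected base.
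\end{remark}

\section{Simply connected six-manifolds with self-dual torsion}\label{sec:topology}

It remains to build the six-manifolds and to compute their topology.

\begin{lemma}\label{lemma:pi1}
The orbifold fundamental group of $B_k$ is trivial.
\end{lemma}

\begin{proof}
Blowing up a regular point does not change this group, so we may take $k=0$. The projection $x\colon Q\setminus(C_2\cup C_3\cup C_5)\to\PP^1$ is a surjective submersion with connected fibres and simply connected base. Hence the fundamental group of a general fibre surjects onto that of the total space \cite[Lemma 1.5]{Nori}. This fibre is a sphere with three punctures. So $\pi_1^{orb}(B_0)$ is a quotient of
\[
\langle\gamma_2,\gamma_3,\gamma_5\mid\gamma_2^2=\gamma_3^3=\gamma_5^5=\gamma_2\gamma_3\gamma_5=1\rangle\cong A_5\,,
\]
where $\gamma_m$ is a meridian of $C_m$. At a point of $C_2\cap C_5$ we see that a conjugate of $\gamma_2$ commutes with a conjugate of $\gamma_5$. The group $A_5$ has no element of order ten, so the quotient is proper. Since $A_5$ is simple, the quotient is trivial.
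\end{proof}

We have $b_2(B_k)=k+2$ and $c_1(B_k)^2=-\frac1{30}-k$. So Lemma \ref{lemma:pi1} and Proposition \ref{prop:sfk} prove Theorem \ref{thm:sfk}.

Let $N_k\to B_k$ be the unit circle bundle of the orbifold canonical bundle. The local groups act on this line bundle through the determinant, and the action is faithful because the multiplicities are pairwise coprime. So $N_k$ is a smooth closed five-manifold.

\begin{lemma}\label{lemma:N}
The manifold $N_k$ is simply connected, and $H_2(N_k;\Z)\cong\Z^{k+1}$.
\end{lemma}

\begin{proof}
We use a result of Koll\'ar \cite{Kollar}, in the form given in \cite[Thm.~16]{MRT}. Let $N$ be a smooth Seifert circle bundle over an orbifold whose underlying space is a smooth closed oriented four-manifold $X$. Suppose that the branch surfaces $D_i$ are smooth and transverse, of multiplicity $m_i$ and genus $g_i$. Then $H_1(N;\Z)=0$ if and only if the following three conditions hold:
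\begin{itemize}
\item $H_1(X;\Z)=0$;
\item the restriction map $H^2(X;\Z)\to\bigoplus_iH^2(D_i;\Z/m_i)$ is onto;
\item the class $\mathrm{lcm}(m_i)\,c_1(N)\in H^2(X;\Z)$ is primitive.
\end{itemize}
In that case $H_2(N;\Z)\cong\Z^{b_2(X)-1}\oplus\bigoplus_i(\Z/m_i)^{2g_i}$.

In our situation $X=Q_k$ is simply connected. The class $A$ has degree one on each $C_m$, so it restricts to a generator of $\Z/2\oplus\Z/3\oplus\Z/5$. If $E_j$ are the exceptional curves, then $30\,c_1(N_k)=15A-A'+30\sum_jE_j$, which is primitive. The three branch curves are rational. Hence $H_1(N_k;\Z)=0$ and $H_2(N_k;\Z)\cong\Z^{k+1}$. By Lemma \ref{lemma:pi1}, the group $\pi_1(N_k)$ is generated by a fibre. It is therefore abelian, and so trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:obstruction}, it remains to construct the solutions. Let $\omega$ be the scalar-flat K\"ahler form on $B_k$ given by Proposition \ref{prop:sfk}, and let $\rho$ be its Ricci form. The canonical bundle has a connection whose curvature is a multiple of $\rho$. So a constant multiple $\theta^-$ of the connection form on $N_k$ satisfies $\dd\theta^-=\frac12\rho$.

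The class $[\omega]$ is not a multiple of $c_1(B_k)$, since $[\omega]^2>0$ and $[\omega]\cdot c_1(B_k)=0$. By the Gysin sequence, its pull-back to $N_k$ is non-zero. This pull-back is rational, so a positive multiple of it is a primitive class $e\in H^2(N_k;\Z)$. Let $M\to N_k$ be the principal circle bundle with Euler class $e$. It has a connection whose curvature is a multiple of $\omega$. Rescaling the connection form gives $\theta^+$ with $\dd\theta^+=\omega$.

Since $e$ is primitive, the map $e\colon\pi_2(N_k)=\Z^{k+1}\to\Z$ is onto. The homotopy sequence shows that $M$ is simply connected and that $H_2(M;\Z)=\pi_2(M)\cong\Z^k$. By Poincar\'e duality, all the homology of $M$ is torsion-free.

Proposition \ref{prop:ansatz} now shows that $M$ is spin and carries a solution with all the stated properties. As this solution is stationary, Proposition \ref{prop:topology} identifies $M$ with $M_k$.
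\end{proof}

\appendix

\section{Blowing up scalar-flat K\"ahler orbifolds}\label{app:blowup}

The following result is due to Arezzo and Pacard \cite{AP} when the singularities are isolated. Our orbifolds are singular along curves and we need a rational class, so we include the proof. The choice of weights follows \cite{BR}.

\begin{prop}\label{prop:blowup}
Let $B$ be a compact complex orbifold surface with $c_1(B)^2<0$ and without non-zero holomorphic vector fields. Suppose that $B$ has a scalar-flat K\"ahler metric in a rational class. Then the blow-up $\hat B$ of $B$ at a regular point $p$ has all of these properties.
\end{prop}

\begin{proof}
We have $c_1(\hat B)^2=c_1(B)^2-1$, and holomorphic vector fields on $\hat B$ descend to $B$. So only the metric has to be constructed. Scale the given K\"ahler form $\omega$ so that $[\omega]/2\pi$ is rational, and let $\rho$ be its Ricci form.

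\emph{The approximate solution.} Let $\varepsilon>0$ be small and rational, and put $\omega'=\omega+\varepsilon^2\rho/c_1(B)^2$. In holomorphic normal coordinates for $\omega$ at $p$ we can write
\[
\omega'=i\partial\bar\partial(|z|^2+P)\,,\qquad P=O(|z|^4)+O(\varepsilon^2|z|^2)\,,
\]
with the corresponding bounds on derivatives. Fix a cut-off function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and let $\chi$ be its value at $|z|/\sqrt\varepsilon$. Define $\omega_\varepsilon$ to be $\omega'$ outside $\{|z|\leq2\sqrt\varepsilon\}$, and inside this set put
\[
\omega_\varepsilon=i\partial\bar\partial\Big(|z|^2+\chi P+(1-\chi)\,\varepsilon^2\log\frac{|z|^2}{\varepsilon}\Big)\,.
\]
For $|z|\leq\sqrt\varepsilon$ and $w=z/\varepsilon$, this is $\varepsilon^2$ times the Burns metric $i\partial\bar\partial(|w|^2+\log|w|^2)$, which is smooth and scalar-flat on the blow-up of $\C^2$. So $\omega_\varepsilon$ is a K\"ahler form on $\hat B$ in the class $[\omega']-2\pi\varepsilon^2E$, where $E$ is the exceptional curve. This class is $2\pi$ times a rational class. By the choice of $\omega'$, it is orthogonal to $c_1(\hat B)$.

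Let $r$ be a positive weight equal to $(\varepsilon^2+|z|^2)^{1/2}$ near $E$ and to $1$ away from the coordinate ball. Let $\|f\|_{j,\delta}$ be the supremum over $x\in\hat B$ of $r(x)^{-\delta}$ times the $C^{j,1/2}$ norm of $f$ on a ball of small fixed radius about $x$, taken for the metric $r(x)^{-2}\omega_\varepsilon$ and in orbifold charts where necessary.

The scalar curvature of $\omega_\varepsilon$ is zero for $|z|\leq\sqrt\varepsilon$. It is $O(1)$ on the gluing annulus, where the potential is $|z|^2+O(\varepsilon^2)$, and it is $O(\varepsilon^2)$ elsewhere. Therefore
\begin{equation}\label{eq:error}
\|\scal(\omega_\varepsilon)\|_{0,-7/2}\leq C\varepsilon^{7/4}\,.
\end{equation}

\emph{The linear estimate.} Let $\mathbb L_\varepsilon$ be the linearization of $\phi\mapsto\scal(\omega_\varepsilon+i\partial\bar\partial\phi)$ at $\phi=0$, and fix $q\in E$. We claim that, for small $\varepsilon$, for $\phi(q)=0$ and for $\lambda\in\R$,
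\begin{equation}\label{eq:linear}
\|\phi\|_{4,1/2}+|\lambda|\leq C\,\|\mathbb L_\varepsilon\phi-\lambda\|_{0,-7/2}\,.
\end{equation}
Otherwise there are $\varepsilon_j\to0$, $\phi_j$ and $\lambda_j$ for which the left-hand side is $1$ and the norm on the right tends to zero. We pass to subsequences without comment. At a scalar-flat metric the linearization is a negative multiple of $\mathcal D^*\mathcal D$, where $\mathcal D=\bar\partial\nabla^{1,0}$.

On $B\setminus\{p\}$ the $\phi_j$ converge to a function $\phi=O(|z|^{1/2})$ solving $\mathbb L_0\phi=\lambda$, where $\mathbb L_0$ is the linearization at $\omega$ and $\lambda=\lim\lambda_j$. Cutting off at radius $s$ produces an error $O(s^{1/2})$ in the weak equation, so the equation holds on all of $B$. Integration gives $\lambda=0$, and then $\mathcal D\phi=0$. As $B$ has no holomorphic vector fields, $\phi$ is constant, and hence zero.

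By the Schauder estimates, $r^{-1/2}|\phi_j|$ is therefore bounded below at some points $x_j$ with $r(x_j)\to0$. Rescale lengths by $r(x_j)^{-1}$ and the functions by $r(x_j)^{-1/2}$. There are two cases.

If $r(x_j)/\varepsilon_j\to\infty$, the limit is a non-zero biharmonic function on $\C^2\setminus\{0\}$ bounded by $C|w|^{1/2}$. It is biharmonic across the origin, as above, so it vanishes by Liouville's theorem. This is a contradiction.

Otherwise the limit is a non-zero function $\psi$ on the Burns space with $\mathcal D^*\mathcal D\psi=0$, $\psi(q)=0$ and $\psi=O(|w|^{1/2})$ at infinity. The Burns metric is Euclidean up to $O(|w|^{-2})$, so the Euclidean bi-Laplacian of $\psi$ is $O(|w|^{-11/2})$. Expansion in spherical harmonics gives
\[
\psi=b\log|w|+b'+O(|w|^{-1})\,,
\]
with the corresponding bounds on derivatives. The integral of $\mathcal D^*\mathcal D\psi$ over a large ball is a boundary term which tends to a non-zero constant times $b$. Hence $b=0$. We may then integrate by parts against $\psi-b'$ to get $\mathcal D\psi=0$. The holomorphic vector field $\nabla^{1,0}\psi$ decays at infinity, so it vanishes by the theorems of Hartogs and Liouville. Thus $\psi$ is constant, and so zero. This contradiction proves \eqref{eq:linear}.

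The map $(\phi,\lambda)\mapsto\mathbb L_\varepsilon\phi-\lambda$, restricted to $\phi(q)=0$, is Fredholm of index zero. By \eqref{eq:linear} it is invertible, with uniformly bounded inverse.

\emph{The non-linear problem.} Write $\scal(\omega_\varepsilon+i\partial\bar\partial\phi)=\scal(\omega_\varepsilon)+\mathbb L_\varepsilon\phi+\mathcal N(\phi)$. Since $r\geq\varepsilon$, scaling shows that there is $c>0$ such that, for $\|\phi\|_{4,1/2},\|\phi'\|_{4,1/2}\leq c\,\varepsilon^{3/2}$,
\[
\|\mathcal N(\phi)-\mathcal N(\phi')\|_{0,-7/2}\leq C\varepsilon^{-3/2}\big(\|\phi\|_{4,1/2}+\|\phi'\|_{4,1/2}\big)\,\|\phi-\phi'\|_{4,1/2}\,.
\]
By \eqref{eq:error} and \eqref{eq:linear}, the contraction principle applies on a ball of radius $C'\varepsilon^{7/4}$, with Lipschitz constant $O(\varepsilon^{1/4})$. It gives a K\"ahler form $\omega_\varepsilon+i\partial\bar\partial\phi$ of constant scalar curvature $\lambda$, which is smooth by elliptic regularity. Its class is orthogonal to $c_1(\hat B)$, so $\lambda=0$. Dividing by $2\pi$ makes the class rational.
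\end{proof}

\end{document}
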